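# Super-resolution by total variation: the separation constant lies between 1.001 and 1.06

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candès and Fernandez-Granda proved that total variation minimization recovers a spike train from its Fourier coefficients up to frequency $f_c$ when the spikes are $2/f_c$ apart. The constant was later lowered to $1.26$, and its sharp asymptotic value was conjectured to be $1$. We prove exact recovery whenever the separation exceeds $1.06/(f_c+1)$, for every $f_c\ge1$ and arbitrary complex amplitudes. We also disprove the conjecture: the sharp constant exists and exceeds $1.001$, even for real amplitudes. The proofs are not computer-assisted.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$. A *spike train* is a measure $\nu=\sum_j a_j\delta_{t_j}$ with finite support $T=\{t_j\}\subset\mathbb T$. Its separation $\Delta(T)$ is the least distance between two points of $T$; for a single point put $\Delta(T)=1$. Given an integer $f_c\ge1$, consider the following program over complex measures:

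$$
\min_{\nu'}\|\nu'\|_{TV}\quad\text{subject to}\quad \int e^{-2\pi ikt}\,d(\nu'-\nu)(t)=0\quad(|k|\le f_c). \tag{P}
$$

### Previous results

Candès and Fernandez-Granda [1] proved that $\nu$ is the unique solution of (P) if $\Delta(T)\ge 2/f_c$ and $f_c\ge128$. For real amplitudes they obtained $1.87/f_c$. They asked where the critical constant lies. To my knowledge, the best sufficient condition so far is that of Fernandez-Granda [2]: $\Delta(T)\ge1.26/f_c$ with $f_c\ge1000$.

In the other direction, Duval and Peyré [3] showed that recovery can fail below $1/(2f_c)$. Ferreira Da Costa and Dai [4] showed that, for every $\delta>2$ and all large $f_c$, it can fail with $\Delta(T)\ge 1/f_c-\delta/f_c^2$. The conjecture that $1/f_c$ is the asymptotic threshold is stated in [4] and is supported by the experiments in [1, 2].

### New results

**Theorem 1.** Let $f_c\ge1$ and suppose that
$$\Delta(T)>\frac{1.06}{f_c+1}.$$
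Then every complex spike train supported on $T$ is the unique solution of (P). Moreover, there are trigonometric polynomials $P_j\ge0$ of degree at most $f_c$ such that
$$
P_j(t_i)=\delta_{ij},\qquad \sum_jP_j(t)\le 1-c\,\min\{1,(f_c+1)^2\operatorname{dist}(t,T)^2\}, \tag{1}
$$
where $c>0$ is an absolute constant.

**Theorem 2.** For every $f_c\ge1$ there is a spike train with amplitudes $\pm1$ and
$$\Delta(T)\ge\frac{995}{994}\cdot\frac1{f_c+597}$$
that is not a solution of (P). For $f_c=1193$ there is one with $\Delta(T)=1/1192.8>1/f_c$.

For $\mathbb K=\mathbb R$ or $\mathbb C$, let $\Delta_{\mathbb K}(f_c)$ be the supremum of $\Delta(T)$ over spike trains with amplitudes in $\mathbb K$ that are not the unique solution of (P).

**Corollary 3.** The limit $C_{\mathbb K}=\lim_{f_c\to\infty} f_c\,\Delta_{\mathbb K}(f_c)$ exists and equals $\sup_{f\ge1}(f+1)\Delta_{\mathbb K}(f)$. It satisfies
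$$1.001<\tfrac{995}{994}\le C_{\mathbb R}\le C_{\mathbb C}\le1.06 .$$

The previously known range was $[1,1.26]$. We do not determine the exact constants.

### Method

The certificates in [1, 2] are estimated by summing absolute values of kernel tails. We instead build interpolating functions $g_j$ for which $1-\sum_j g_j^2$ is exactly the integral of a Hermitian form in three variables. The coefficients of this form do not depend on the support, so its positivity is a one-variable inequality.

The weights come from Ingham's inequality [5] and from the Beurling–Selberg approximation of the sign function, as presented by Vaaler [7]. One symmetrization step is in the spirit of Montgomery and Vaughan [6]. The counterexample uses arithmetic progressions separated by longer gaps, as in [4], but with much shorter gaps and a different obstruction.

## 2. The weights

In Sections 2–4 we put
$$b=1.06,\qquad b^2=1.1236,\qquad \check F(s)=\int_{\mathbb R}F(x)e^{i\pi sx}\,dx .$$
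In this section $n$ always denotes an **odd** integer.

### 2.1 Two band-limited functions

Set
$$\rho(x)=\frac4{\pi^2}\cos^2\frac{\pi x}2,\qquad R(x)=\frac{\rho(x)}{(1-x^2)^2}.$$
The functions $R$ and $x^2R$ are the squared moduli of $\int_{-1/2}^{1/2}\cos(\pi s)e^{i\pi sx}ds$ and $\int_{-1/2}^{1/2}\sin(\pi s)e^{i\pi sx}ds$, respectively. Hence, for $F=R$ and for $F=x^2R$,
$$\check F(0)=1,\qquad \check F(s)=0\quad(|s|\ge1). \tag{2}$$

The product formula for the cosine, together with $\sum_{n\ge3}4/(n^2-1)=1$, gives
$$
\frac{R'}{R}=-x\lambda,\qquad \lambda=\sum_{n\ge3}\frac4{n^2-x^2}=1+(x^2-1)\tau,\qquad \tau=\sum_{n\ge3}\frac4{(n^2-1)(n^2-x^2)} .
$$
In particular $(xR)'(1)=0$. We have $\tau(0)=5-\pi^2/2$, and $\tau(0)\le\tau(x)\le 9\tau(0)/(9-b^2)$ on $[-b,b]$. Therefore
$$0.065\le\tau\le0.075,\qquad 0<\lambda\le1.01\qquad(|x|\le b). \tag{3}$$

Next define
$$S(x)=\frac{\rho(x)}2\left(\sum_{n}\frac{\operatorname{sgn}n}{(x-n)^2}+\frac{x}{x^2-1}\right).$$
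The Fejér kernels $\rho(x)/(x-n)^2$ are nonnegative, sum to $1$, and have transforms supported in $[-1,1]$. The last term of $S$ is a polynomial multiple of $R$. Thus $S$ is odd and bounded, and its distributional transform is supported in $[-1,1]$. In particular, $S$ is entire of exponential type at most $\pi$.

For $x>0$, with $y=x^2-1$, we can write
$$
S(x)=\frac12+xR(x)k(x),\qquad k(x)=\frac y2-\frac{y^2}{x}\Sigma(x),\qquad \Sigma(x)=\sum_{n\ge1}\frac1{(x+n)^2}. \tag{4}
$$
Note that $k(1)=0$ and $k'(1)=1$. Put $k_0=k(b)$.

**Lemma 4.** For $x\ge1$,
$$\frac{y}{2(y+1)}\le k(x)\le\frac{2y}{3y+4}\le\sqrt{\frac y{12}} .$$
Also, $4/9\le k(n)\le2/3$ for $n\ge3$, and $0.0558<k_0<0.0566$.

*Proof.* Let $h(x)=3x/(6x^2+2)$. For $z>1$,
$$
h(z-1)-h(z+1)=\frac{9z^2-12}{9z^4-12z^2+16}\le\frac1{z^2}\le\frac1{2(z-1)}-\frac1{2(z+1)} .
$$
Summing over $z=x+1,x+3,\dots$ gives $h(x)\le\Sigma(x)\le1/(2x)$. This yields the first two inequalities. The third follows from $3y+4\ge2\sqrt{12y}$. The bounds on $k(n)$ and the upper bound on $k_0$ follow by substitution. For the lower bound on $k_0$, use $\Sigma(b)\le\Sigma(1)=\pi^2/24$ in (4). ∎

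### 2.2 The kernel

Let $v=(S-k_0xR)'$, which is an even entire function. Define
$$
w=v\,\mathbf 1_{[-b,b]},\qquad K=\check w,\qquad
\kappa(x)=\begin{cases}-k_0\,xR(x),&|x|\le b,\\ -k(|x|)\,xR(x),&|x|>b.\end{cases}
$$
The kernel $K$ is real and even. By (4), $S-k_0xR$ equals $\pm\frac12$ at $\pm b$, so $K(0)=1$.

The function $\kappa$ is continuous, odd and integrable, and $\kappa'=w-S'$. Taking transforms, and using continuity at $s=\pm1$, we get
$$K(s)=-i\pi s\,\check\kappa(s)\quad(|s|\ge1),\qquad \check\kappa(0)=0. \tag{5}$$

For $|x|\le b$ we write $X=x^2$ and $D=b^2-x^2$. Thus $X,D\ge0$ and $X+D=1.1236$.

**Lemma 5.** On $[-b,b]$ we have $w=(\beta D+pX)R$, where the constant $\beta$ and the continuous function $p$ satisfy
$$1.3767<\beta<1.3776,\qquad 0.824\le p\le0.827+0.046D .$$

*Proof.* The definition of $S$ gives $v(0)=c_0R(0)$, where
$$c_0=\tfrac74\zeta(3)-\tfrac12-k_0\in(1.5469,\,1.5478).$$
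For $x>0$, (4) gives $v=\big(xR\,(k-k_0)\big)'$. It follows that $v(x)=O(1/|x|)$, that $v(1)=R(1)$, and that
$$v(n)=0,\qquad v'(n)=\frac{2n\,(k(n)-k_0)}{(n^2-1)^2}\qquad(n\ge3).$$
Consequently
$$F(x)=\frac{1-x^2}{x^2}\Big[v(x)-R(x)\big(c_0(1-x^2)+x^2\big)\Big]$$
is even, entire of type at most $\pi$, and square integrable on $\mathbb R$. It vanishes at all odd integers, and
$$F'(1)=0,\qquad F'(n)=-\frac{2(k(n)-k_0)}{n(n^2-1)}\quad(n\ge3).$$

Vaaler's interpolation formula [7, Theorem 9], after an affine change of variable, states that every entire function of type at most $\pi$ in $L^2(\mathbb R)$ satisfies
$$F(x)=\rho(x)\sum_n\left(\frac{F(n)}{(x-n)^2}+\frac{F'(n)}{x-n}\right).$$
Pairing $n$ with $-n$ gives $F=\rho\eta$, where
$$\eta(x)=\sum_{n\ge3}\frac{4\,(k(n)-k_0)}{(n^2-1)(n^2-x^2)} .$$
By Lemma 4 and (3), $0.025\le\eta\le0.046$ on $[-b,b]$.

We have shown that $v/R=c_0(1-X)+X+X(1-X)\eta$. This equals $\beta D+pX$ with
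$$\beta=c_0/b^2,\qquad p=1-0.1236\,\beta+(D-0.1236)\,\eta .$$
The stated bounds follow. ∎

### 2.3 A positive Hermitian form

Put
$$a=0.0775,\qquad u=\frac a2(b^2-x^2)R\,\mathbf 1_{[-b,b]},\qquad \gamma=\frac{2\beta}a.$$
The function $u$ is even and Lipschitz, and it is positive on $(-b,b)$. For $x\ne\pm b$, define a form on $\mathbb C^3$ by
$$
\begin{aligned}
Q_x(z_1,z_2,z_3)={}&w|z_1|^2+x^2R|z_2|^2+\Big(2u+\frac{x^2-1}{12}R\Big)|z_3|^2\\
&+2\operatorname{Re}\big[(\gamma u-w)z_1\bar z_2+u'z_1\bar z_3-\kappa z_3\bar z_2\big].
\end{aligned}
$$

**Lemma 6.** For $|x|>b$ we have $Q_x\ge0$. There is an absolute constant $\varepsilon>0$ such that $Q_x\ge\varepsilon R\,(|z_1|^2+|z_3|^2)$ for $|x|<b$.

*Proof.* For $|x|>b$, with $k=k(|x|)$, Lemma 4 gives
$$Q_x=R\,|xz_2+kz_3|^2+R\Big(\frac{x^2-1}{12}-k^2\Big)|z_3|^2\ge0 .$$

For $|x|<b$ we have $\gamma u-w=-pXR$ and $u'=-ax(1+\lambda D/2)R$. Completing the square,
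$$
Q_x/R=|xz_2-xpz_1+k_0z_3|^2+A|z_1|^2-2xB\operatorname{Re}(z_1\bar z_3)+E|z_3|^2,
$$
where
$$
A=\beta D+Xp(1-p),\qquad B=a\Big(1+\frac{\lambda D}2\Big)-k_0p,\qquad E=aD+\frac{X-1}{12}-k_0^2 .
$$
We bound these three functions on $[-b,b]$, using $X+D=1.1236$ throughout.

Since $p>1/2$, Lemma 5 gives
$$p(1-p)\ge(0.827+0.046D)(0.173-0.046D)\ge0.143-0.033D.$$
Hence
$$A\ge0.143X+1.33D .$$
From $k_0<0.0566$ we get
$$E\ge0.00709-0.00584D\ge0.0063X+0.00046D .$$
From $k_0p\ge0.0558\cdot0.824$, $k_0p<a$ and (3), we get $0<B\le0.0316+0.04D$. Hence
$$B^2\le0.001+0.0044D\le0.0009X+0.0053D .$$
Combining the three bounds,
$$AE\ge0.0009009X^2+0.008XD+0.0006D^2>XB^2 .$$
So the continuous matrix $\begin{pmatrix}A&-xB\\-xB&E\end{pmatrix}$ is positive definite on the compact interval $[-b,b]$. Take $\varepsilon$ to be the minimum of its least eigenvalue. ∎

## 3. Interpolation on the line

**Proposition 7.** Let $\Lambda=\{t_1,\dots,t_N\}\subset\mathbb R$ satisfy $|t_i-t_j|\ge1$ for $i\ne j$. Then there are real functions $g_j$, each the transform of a bounded function supported in $[-b,b]$, such that $g_j(t_i)=\delta_{ij}$ and
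$$\sum_jg_j(t)^2\le1-c_1\min\{1,\operatorname{dist}(t,\Lambda)^2\}\qquad(t\in\mathbb R).$$
Here $c_1>0$ is an absolute constant.

*Proof.* For $z\in\mathbb C^N$, write $\hat z(x)=\sum_jz_je^{-i\pi t_jx}$, and let $\|z\|$ be the Euclidean norm. By (2) and the separation,
$$\int R|\hat z|^2=\int x^2R|\hat z|^2=\|z\|^2. \tag{6}$$

**Step 1: construction.** The real matrix $(\check u(t_j-t_k))_{j,k}$ is positive definite, because $u\ge 0$ and $u>0$ on an interval. Define $\ell(t)\in\mathbb R^N$ by
$$\sum_k\check u(t_j-t_k)\,\ell_k(t)=\check u(t_j-t)\qquad(1\le j\le N). \tag{7}$$
Then $\ell_k(t_i)=\delta_{ik}$. Let $H$ be the antisymmetric matrix with $H_{jk}=K(t_j-t_k)/(t_j-t_k)$ for $j\neq k$, and set
$$g_j(t)=K(t-t_j)+(t-t_j)\sum_kH_{jk}\,\ell_k(t).$$
Substitution gives $g_j(t_i)=\delta_{ij}$. Each $\ell_k$ is a linear combination of translates of $\check u$, and $s\check u(s)$ is the transform of $iu'/\pi$. Hence $g_j$ is the transform of a bounded function supported in $[-b,b]$.

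**Step 2: an identity for $1-\|g\|^2$.** Fix $t$ and suppress it from the notation. Put
$$
m_j=(t-t_j)\ell_j,\qquad r=g-\ell,\qquad \varphi(x)=e^{-i\pi tx}-\hat\ell(x),\qquad \mu=-i\pi\hat m .
$$
Also put $G_{jk}=K(t_j-t_k)$ and $\xi_j=K(t-t_j)$. Writing $t-t_j=(t-t_k)-(t_j-t_k)$ in the definition of $g_j$, and using $K(0)=1$, we get
$$r=\xi-G\ell+Hm. \tag{8}$$
The antisymmetry of $H$ gives
$$2\ell^{\mathsf T}Hm=\sum_{j\ne k}H_{jk}(t_j-t_k)\ell_j\ell_k=\ell^{\mathsf T}G\ell-\|\ell\|^2 .$$
Therefore
$$\|g\|^2=\|\ell\|^2+2\ell^{\mathsf T}r+\|r\|^2=2\ell^{\mathsf T}\xi-\ell^{\mathsf T}G\ell+\|r\|^2.$$
Since $\int w|\varphi|^2=1-2\ell^{\mathsf T}\xi+\ell^{\mathsf T}G\ell$, we obtain
$$1-\|g\|^2=\int w|\varphi|^2-\|r\|^2. \tag{9}$$

By (5) and (8), $r_j=\int(w\varphi+\kappa\mu)e^{i\pi t_jx}dx$. Hence $\|r\|^2=\int(w\varphi+\kappa\mu)\overline{\hat r}$. Write $-\|r\|^2=\|r\|^2-2\|r\|^2$, and apply (6) to the first term. Then (9) becomes
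$$
1-\|g\|^2=\int\Big(w|\varphi|^2+x^2R|\hat r|^2-2\operatorname{Re}\big[(w\varphi+\kappa\mu)\overline{\hat r}\,\big]\Big). \tag{10}
$$

**Step 3: three integrals that vanish.** Equation (7) says that $\int u\varphi\overline{\hat z}=0$ for every $z\in\mathbb C^N$. Each of $\hat r$, $\mu$ and $\mu'$ has the form $\hat z$. Direct differentiation gives $\varphi'=\mu-i\pi t\varphi$. Hence
$$0=\int(u\varphi\bar\mu)'=\int\big(u'\varphi\bar\mu+u|\mu|^2\big).$$
Using also (6), we have the three identities
$$
2\gamma\operatorname{Re}\int u\varphi\overline{\hat r}=0,\qquad
2\operatorname{Re}\int\big(u'\varphi\bar\mu+u|\mu|^2\big)=0,\qquad
\int\frac{x^2-1}{12}R|\mu|^2=0 .
$$
Add them to (10) and apply Lemma 6:
$$
1-\|g\|^2=\int_{\mathbb R} Q_x(\varphi,\hat r,\mu)\,dx\ \ge\ \varepsilon\int_{-b}^bR\,\big(|\varphi|^2+|\mu|^2\big). \tag{11}
$$

**Step 4: the quantitative bound.** Let $d=\operatorname{dist}(t,\Lambda)$. By (6),
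$$
b^2\int_{-b}^bR|\mu|^2\ge\int_{\mathbb R}(b^2-x^2)R|\mu|^2=\pi^2(b^2-1)\|m\|^2\ge b^2d^2\|\ell\|^2 .
$$
Since $|\varphi+\hat\ell|=1$, (6) also gives
$$\frac12\int_{-b}^bR\le\int_{-b}^bR|\varphi|^2+\|\ell\|^2.$$
So the right side of (11) is at least $c_1\min\{1,d^2\}$, with $c_1=\frac\varepsilon2\int_{-b}^bR$. ∎

## 4. Proof of Theorem 1

Represent $T$ by points $t_j\in[0,1)$. By hypothesis we can choose $L$ and $\sigma\in(0,1)$ such that
$$L\,\Delta(T)\ge1,\qquad L\ge\frac{f_c+1}2,\qquad bL+\sigma<f_c+1 .$$
Let $\psi(t)=\sigma\big(\frac{\sin\pi\sigma t}{\pi\sigma t}\big)^2$. By Poisson summation, $\sum_{l\in\mathbb Z}\psi(t+l)=1$.

For $M\ge1$, apply Proposition 7 to the $1$-separated set $\{L(t_j+i):t_j\in T,\ |i|\le M\}$. Call the resulting functions $g_{j,i}$, and define
$$P_j^M(t)=\sum_{l\in\mathbb Z}\psi(t+l)\sum_{|i|\le M}g_{j,i}\big(L(t+l)\big)^2 .$$
With respect to the characters $e^{2\pi i\omega t}$, the integrable function $\psi(t)g_{j,i}(Lt)^2$ has spectrum in $|\omega|\le bL+\sigma$. Hence $P_j^M$ is a nonnegative trigonometric polynomial of degree at most $f_c$. Proposition 7 gives
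$$
\sum_jP_j^M(t)\le1-c_1\min\{1,L^2\operatorname{dist}(t,T)^2\},\qquad P_j^M(t_j)\ge\sum_{|l|\le M}\psi(t_j+l).
$$
The last sum tends to $1$ as $M\to\infty$.

These polynomials lie in a bounded subset of a finite-dimensional space, so along a subsequence they converge to polynomials $P_j\ge 0$. The limits satisfy the inequality in (1) with $c=c_1/4$, and $P_j(t_j)=1$. This forces $P_j(t_i)=0$ for $i\ne j$, which proves (1).

Now let $\nu'$ be feasible for (P). Then $a_j=\int P_j\,d\nu'$, so
$$
\|\nu\|_{TV}\le\int\sum_jP_j\,d|\nu'|\le\|\nu'\|_{TV}-c\int\min\{1,(f_c+1)^2\operatorname{dist}(t,T)^2\}\,d|\nu'| .
$$
If $\|\nu'\|_{TV}\le\|\nu\|_{TV}$, then $\nu'$ is supported on $T$. In that case $\nu'(\{t_j\})=\int P_j\,d\nu'=a_j$, so $\nu'=\nu$. ∎

**Remark (noise).** For any unimodular numbers $\epsilon_j$, the polynomial $q=\sum_j\epsilon_jP_j$ is a dual certificate in the sense of [1]. Suppose $T$ lies on a grid of $N\ge2f_c+1$ points, and let $\mathrm{SRF}=N/(2f_c+1)$. Then (1) gives $|q|\le1-c/(4\,\mathrm{SRF}^2)$ at the other grid points. The stability proof in [1, Section 3] uses the separation only through a bound of this form. Its $\ell_1$ error estimate $O(\mathrm{SRF}^2\delta)$ at noise level $\delta$ therefore holds under the hypothesis of Theorem 1.

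## 5. The counterexample

The notation in this section is independent of Sections 2–4.

**Proposition 8.** For $f_c=596$ there is a spike train with amplitudes $\pm1$ and $\Delta(T)=1/596.4$ that is not a solution of (P).

*Proof.* Let
$$n=298,\qquad m=149,\qquad a=\tfrac15,\qquad h=\frac\pi{n+a},\qquad \theta_j=\Big(j-\frac{n+1}2\Big)h\quad(1\le j\le n).$$
The gaps of $\Theta=\{\theta_j\}+\pi\mathbb Z$ have length $h$, except for one gap of length $1.2h$ in each period $\pi$. Put
$$s=\theta_n+3.5h=\frac\pi2+2.9h,$$
which does not belong to $\Theta$. Define
$$
G(z)=\prod_{j=1}^n\sin(z-\theta_j),\qquad \Phi(z)=\frac1{G(z)^2\sin(s-z)},\qquad \alpha_\theta=\operatorname*{Res}_{z=\theta}\Phi\quad(\theta\in\Theta).
$$
The numbers $\alpha_\theta$ are real, and $\Phi(z+\pi)=-\Phi(z)$. We will prove that
$$\sum_{\theta\in\Theta\cap(0,\pi)}|\alpha_\theta|>G(s)^{-2}. \tag{12}$$

**Step 1: (12) implies the proposition.** Choose $\epsilon_\theta\in\{\pm1\}$ with $\epsilon_\theta\alpha_\theta=|\alpha_\theta|$, and let
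$$\nu=\sum_{\theta\in\Theta\cap(0,2\pi)}\epsilon_\theta\,\delta_{\theta/2\pi}.$$
Its separation is $h/2\pi=1/596.4$.

Suppose that $\nu$ solves (P) with $f_c=2n$. By the Hahn–Banach and Riesz theorems, $\|\nu\|_{TV}$ then equals the norm of $\nu$ as a functional on the real trigonometric polynomials of degree at most $2n$, with the supremum norm. This norm is attained. So there is a real $2\pi$-periodic trigonometric polynomial $q$ of degree at most $2n$ with $|q|\le1$ on $\mathbb R$ and $q(\theta)=\epsilon_\theta$. Necessarily $q'(\theta)=0$ on $\Theta$.

The function $q\Phi$ is $2\pi$-periodic and is $O(e^{-|\operatorname{Im}z|})$ as $|\operatorname{Im}z|\to\infty$. Its residues over a period therefore sum to zero. This gives
$$2\sum_{\theta\in\Theta\cap(0,\pi)}|\alpha_\theta|=\frac{q(s)-q(s+\pi)}{G(s)^2}\le\frac2{G(s)^2},$$
which contradicts (12).

**Step 2: reduction to one residue.** The residue theorem in the strip $0<\operatorname{Re}z<\pi$ gives
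$$
\Big|\sum_{\theta\in\Theta\cap(0,\pi)}\alpha_\theta-G(s)^{-2}\Big|\le J,\qquad J:=\frac1\pi\int_{\mathbb R}|\Phi(iy)|\,dy .
$$
Since $\sum|\alpha_\theta|\ge\sum\alpha_\theta-2\alpha_{\theta_n}$, it suffices to show that $-2\alpha_{\theta_n}>J$. With $Z=h^2G'(\theta_n)^2$, we will show that
$$-2Z\alpha_{\theta_n}>0.158,\qquad ZJ<0.157. \tag{13}$$

**Step 3: the residue.** Expanding at the double pole gives
$$\alpha_{\theta_n}=\frac{\cot(3.5h)-2F}{G'(\theta_n)^2\sin(3.5h)},\qquad F=\sum_{l=1}^{n-1}\cot(lh).$$
We have $\cot((n-l)h)=-\cot((l+a)h)$ and $\cot(mh)>0$. Also, $\cot x-\cot x'\ge1/x-1/x'$ for $0<x<x'<\pi$. Hence
$$
hF\ge\sum_{l=1}^{148}\frac1{l(5l+1)}\ge\frac16+\frac1{22}+\frac1{48}+\frac15\Big(\frac14-\frac1{149}\Big)>0.2816 .
$$
Using $\cot x\le1/x$ and $\sin x\le x$, we get
$$-2Z\alpha_{\theta_n}\ge\frac47\Big(0.5632-\frac27\Big)>0.158 .$$

**Step 4: the integral.** Since $h<\pi/n$,
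$$
\frac{|G(iy)|}{|G(0)|}=\prod_{l=1}^m\Big(1+\frac{\sinh^2y}{\sin^2((l-\frac12)h)}\Big)\ge\prod_{l=1}^m\Big(1+\frac{\sinh^2y}{\sin^2((l-\frac12)\pi/n)}\Big)=\cosh(ny).
$$
Also $|\sin(s-iy)|\ge\sin s=\cos(2.9h)$. Therefore
$$J\le\frac{2}{\pi n\cos(2.9h)\,G(0)^2}. \tag{14}$$

Next, $|G'(\theta_n)|=\prod_{l=1}^{n-1}\sin(lh)$ and $\sin((n-l)h)=\sin((l+a)h)$. So
$$
\Big|\frac{G'(\theta_n)}{G(0)}\Big|=\frac1{\sin(mh)}\prod_{l=1}^m\frac{\sin(lh)\,\sin((l+a)h)}{\sin^2((l-\frac12)h)} .
$$
The function $\chi(x)=\log\big(xh/\sin(xh)\big)$ is convex on $[0,\pi/h)$, and $\chi(0)=0$. Comparing slopes of chords gives
$$\chi(l)+\chi(l+a)-2\chi(l-\tfrac12)\ge(1+a)\big(\chi(l)-\chi(l-1)\big).$$
The right side sums to $(1+a)\chi(m)$ over $1\le l\le m$. Consequently
$$
\Big|\frac{G'(\theta_n)}{G(0)}\Big|\le\frac{(\sin mh)^a}{(mh)^{1+a}}\prod_{l=1}^m\frac{l(l+a)}{(l-\frac12)^2}
\le\frac{\pi\,\Gamma(m+1)\,\Gamma(m+1+a)}{(mh)^{1+a}\,\Gamma(1+a)\,\Gamma(m+\frac12)^2}.
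$$
By log-convexity, $\Gamma(x+p)\le x^p\Gamma(x)$ for $0\le p\le1$. Apply this at $x=m+\frac12$ with $p=\frac12$ and with $p=\frac12+a$:
$$\Big|\frac{G'(\theta_n)}{G(0)}\Big|\le\frac\pi{\Gamma(6/5)}\Big(\frac{1+1/n}{h}\Big)^{6/5}.$$
Combine this with (14), and use $\Gamma(6/5)=0.91816\ldots$ and $1/h=94.92\ldots$:
$$
ZJ\le\frac{2\pi}n\cdot h^{-2/5}\cdot\frac{(1+1/n)^{12/5}}{\cos(2.9h)}\cdot\frac1{\Gamma(6/5)^2}
<\frac{0.02109\cdot6.19\cdot1.009}{0.843}<0.157 .
$$
This proves (13), and hence the proposition. ∎

## 6. Proofs of Theorem 2 and Corollary 3

For a measure $\nu$ on $\mathbb T$ and an integer $N\ge1$, define $\nu^{(N)}$ by
$$\int\psi\,d\nu^{(N)}=\int\sum_{l=0}^{N-1}\psi\Big(\frac{t+l}N\Big)\,d\nu(t)\qquad(\psi\in C(\mathbb T)).$$
This linear map multiplies total variation by $N$. On spike trains it preserves the amplitudes and divides the separation by $N$. The Fourier coefficient of $\nu^{(N)}$ at $Nk$ is $N$ times that of $\nu$ at $k$, and all its other coefficients vanish.

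Thus, if $\nu$ is not a solution of (P) at cutoff $f$, then $\nu^{(N)}$ is not a solution at any cutoff $f_c\le N(f+1)-1$. The same holds with "the unique solution" in place of "a solution". Given $f_c$, we may take
$$N=\Big\lceil\frac{f_c+1}{f+1}\Big\rceil\le\frac{f_c+f+1}{f+1}. \tag{15}$$

Apply this to Proposition 8, with $f=596$. Since $597/596.4=995/994$, we obtain the first statement of Theorem 2. Taking $N=2$ gives the second.

For general $f$, (15) yields
$$\Delta_{\mathbb K}(f_c)\ge\frac{(f+1)\,\Delta_{\mathbb K}(f)}{f_c+f+1}.$$
Hence $\liminf_{f_c\to\infty}f_c\Delta_{\mathbb K}(f_c)\ge\sup_f(f+1)\Delta_{\mathbb K}(f)$. The limit superior is trivially at most this supremum, so the limit exists and equals it. The supremum is at most $1.06$ by Theorem 1 and at least $995/994$ by Proposition 8. Finally, $\Delta_{\mathbb R}\le\Delta_{\mathbb C}$ by definition. ∎
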